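\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pbi}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}
\title{The Lascoux--Lassalle partition identity:\\
a bijective proof and an extension to several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lift a partition identity of Lascoux and Lassalle to a positive polynomial
identity, which we prove bijectively. We also extend their identity to any number
of variables, and determine exactly which coefficients keep the one-variable form.
This answers a question of Lascoux and Lassalle, and several later questions of
Lassalle.
\end{abstract}

\section{Notations}

Lascoux and Lassalle~\cite{LL} used $\lambda$-rings to establish an identity which
arises in the theory of shifted Jack polynomials, and asked for a bijective proof.
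We give one here, for a finer identity in which all the binomial coefficients are
replaced by polynomials.

Lassalle~\cite{La3} later found a companion identity, without signs, in two
variables. He asked for the combinatorial meaning of its coefficients, for a
bijective proof, and whether the original signed identity also extends to two
variables. We settle these three questions for any number of variables.

We follow~\cite{Ma} for partitions and symmetric functions. A partition $\mu$ has
weight $|\mu|$, length $l(\mu)$ and multiplicities $m_i(\mu)$, and
$z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$. The elementary, complete, power sum and
monomial symmetric functions of an alphabet $A$ are $e_i(A)$, $h_i(A)$, $p_i(A)$
and $m_\mu(A)$. We write $(z)_k=z(z+1)\cdots(z+k-1)$, and $[M]F$ for the
coefficient of a monomial $M$ in $F$.

Let $\pbi{\mu}{k}$ be the number of sets of $k$ cells of the diagram of $\mu$ which
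meet every row. For any sequence $X=(X_1,X_2,\ldots)$ put
$X_\mu=\prod_iX_{\mu_i}$ and
\[
P_{jk}(X)=\sum_{|\mu|=j}\pbi{\mu}{k}\frac{X_\mu}{z_\mu},\qquad
L_{jk}(X)=\sum_{|\mu|=j}(-1)^{k-l(\mu)}\pbi{\mu}{k}\frac{X_\mu}{z_\mu}.
\]
In particular $P_{00}=1$. Throughout the paper $n\ge r\ge1$ are integers and
$z,X_1,X_2,\ldots$ are independent indeterminates. The Lascoux--Lassalle identity
(\cite{LL}, Th\'eor\`eme~1) says that for
$S_i=z+\sum_{k\ge1}u^k\frac{(i)_k}{k!}X_k$ one has
\begin{equation}\label{LL}
L_{nr}(S)=\sum_{j\ge0}u^j\binom{n+j-1}{n-r}\sum_{k=0}^{r}\binom{z-j}{r-k}P_{jk}(X).
\end{equation}

We now fix an alphabet $U=\{u_1,\ldots,u_m\}$. For a vector
$\beta=(\beta_1,\ldots,\beta_m)$ of nonnegative integers we write
$|\beta|=\sum\beta_b$ and $u^\beta=\prod u_b^{\beta_b}$. The series above is the
case $m=1$ of
\begin{equation}\label{S}
S_i=z+\sum_{\beta\ne0}u^\beta\,\frac{(i)_{\beta_1}}{\beta_1!}\cdots
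\frac{(i)_{\beta_m}}{\beta_m!}\,X_{|\beta|}.
\end{equation}

A \emph{filling} of a partition $\nu$, of content $\beta$, puts an entry from
$\{1,\ldots,m\}$ in each cell, the entry $b$ being used $\beta_b$ times. Rows are
read cyclically, so that the last cell of a row is followed by its first cell. A
\emph{descent} is a cell whose entry is strictly greater than that of the
following cell. Let $\pbi{\nu}{\beta}_{k,d}$ be the number of pairs $(w,K)$, where
$w$ is a filling of content $\beta$, $K$ is a set of $k$ cells meeting every row,
and exactly $d$ descents of $w$ lie outside $K$. We set
\[
P^{(d)}_{\beta k}(X)=\sum_{|\nu|=|\beta|}\pbi{\nu}{\beta}_{k,d}\frac{X_\nu}{z_\nu},
\qquad P_{\beta k}(X)=P^{(0)}_{\beta k}(X).
\]
For $m=1$ there are no descents and we get $P_{jk}(X)$ back. For $m=2$ and
$\beta=(j-p,p)$ we write $\pbi{\nu}{p}_k$ for $\pbi{\nu}{\beta}_{k,0}$, and
$P_{jpk}$ for $P_{\beta k}$. We shall see in Section~3 that these are the
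quantities which Lassalle denotes by the same symbols. Our definition is thus the
combinatorial interpretation requested in \cite{La3}, Section~2.2.

\section{Our results}

The first result refines \eqref{LL}. If $T$ and $J$ are sets of letters, $T+J$ is
their union counted with multiplicity.

\begin{theo}
Let $A$ be a finite set of indeterminates, and $C_1,\ldots,C_l$ $(l\ge0)$ be
disjoint nonempty subsets of $A$, with union $J$. Let $\xi_1,\ldots,\xi_l$ be
further indeterminates. Then
\begin{multline*}
[\xi_1\cdots\xi_l]\sum_{|\mu|=n}\frac{(-1)^{r-l(\mu)}}{z_\mu}\pbi{\mu}{r}
\prod_{i\ge1}\Big(p_i(A)+i\sum_{c=1}^l\xi_c\,h_i(C_c)\Big)^{m_i(\mu)}\\
=\sum_{T}\Big(\prod_{a\in T}a\Big)\,h_{n-r}(T+J),
\end{multline*}
where $T$ runs over the $r$-element subsets of $A$ which meet every $C_c$.
\end{theo}

The identity \eqref{LL} is the case where all letters equal $1$ (Section~5.4). Our
proof consists of an explicit sign-reversing involution, followed by a bijection on
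its fixed points.

The proofs of \eqref{LL} in \cite{LL} and in Jouhet and Zeng~\cite{JZ} use
generating functions. To our knowledge, combinatorial proofs existed only for the
terms of degree $0$ in $X$ (Simion, see \cite{La1}, p.~461) and for terms of
degree~$1$ (Zeng~\cite{Z}; Jouhet, Lass and Zeng~\cite{JLZ}). In degree~$1$, complete
functions of an arbitrary alphabet already occur in \cite{La2}, Th\'eor\`eme~6,
with an alternating right-hand side.

In the next three theorems $S$ is the sequence \eqref{S}. We begin with the sum
without signs, for which the proof is a direct bijection.

\begin{theo}
For any number of variables we have
\[
P_{nr}(S)=\sum_\beta u^\beta\sum_{d=0}^{n-r}\binom{n+|\beta|-d-1}{n-r-d}
\sum_{k=0}^r\binom{z+r-1}{r-k}P^{(d)}_{\beta k}(X).
\]
\end{theo}

The case $m=2$, $r=n$ is the main identity of \cite{La3} (Theorem~3.1). For
general $m$, the part of the left-hand side of degree $1$ in $X$ was evaluated
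in~\cite{JLZ}.

We turn to the signed sum. The series $H_k=\sum_\beta u^\beta P_{\beta k}(X)$ is
symmetric in $U$ (Lemma~1). It therefore has a unique expansion
\[
H_k=\sum_\rho e_\rho(U)\,Q_{\rho k}(X)
\]
over the partitions $\rho$ with parts at most $m$. Each $Q_{\rho k}$ is an integral
combination of the $P_{\beta k}$ with $|\beta|=|\rho|$.

\begin{theo}
For any number of variables we have
\begin{equation}\label{main}
L_{nr}(S)=\sum_\rho e_\rho(U)\binom{n+l(\rho)-1}{n-r}
\sum_{k=0}^r\binom{z-l(\rho)}{r-k}Q_{\rho k}(X).
\end{equation}
In particular, for $m=2$ and $0\le p\le j/2$,
\begin{equation}\label{two}
[u_1^{j-p}u_2^p]\,L_{nr}(S)=\sum_{k=0}^r\sum_{q=0}^p\Gamma_{pqk}\,P_{jqk}(X),
\end{equation}
where
\[
\Gamma_{pqk}=\sum_{s=q}^p\omega_{sq}\binom{j-2s}{p-s}\binom{n+j-s-1}{n-r}
\binom{z-j+s}{r-k},
\]
with $\omega_{qq}=1$ and
$\omega_{sq}=(-1)^{s-q}\frac{j-2q}{j-q-s}\binom{j-q-s}{s-q}$ for $s>q$.
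\end{theo}

Once the basis $e_\rho$ has been chosen, this follows from \eqref{LL} by a
substitution. In \cite{La3}, at the end of Section~3, it is left open whether the
signed sum for $m=2$, $r=n$ can be written in terms of the $P_{jpk}(X)$.
Formula \eqref{two} does so, but it brings in the indices $q<p$. One would prefer
the coefficient of $u^\beta$ to involve only the $P_{\beta k}$ with the same
$\beta$, as in \eqref{LL}. The next theorem says exactly when this is possible.

\begin{theo}
Let $j=|\beta|\ge1$. The polynomial $[u^\beta]L_{nr}(S)$ is a linear combination
over $\mathbf Q(z)$ of the $P_{\beta k}(X)$, $k\ge0$, if and only if one of the
following conditions holds:
\begin{itemize}
\item[(i)] $r=1$, or $n=r=2$;
\item[(ii)] up to order, the nonzero entries of $\beta$ are $(j)$, $(j-1,1)$ or
$(1,1,1)$.
\end{itemize}
Moreover, suppose that $m=2$, that \textup{(i)} fails, and that $2\le p\le j/2$.
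Then every expression of $[u_1^{j-p}u_2^p]L_{nr}(S)$ as a linear combination over
$\mathbf Q(z)$ of the $P_{jqk}(X)$, $0\le q\le j/2$, $k\ge0$, involves each of the
indices $q=2,\ldots,p$.
\end{theo}

All these polynomials are homogeneous of weight $j$ when $X_s$ has weight $s$. So
nothing is gained by allowing polynomial expressions instead of linear ones.

\section{Symmetric functions}

We set
\[
\psi(x)=\prod_{b=1}^m\frac1{1-u_bx}-1=\sum_{s\ge1}h_s(U)\,x^s .
\]
Let $\mathcal X$ be the linear map, defined on series in $x$ without constant term,
which sends $x^s$ to $X_s$. Then \eqref{S} reads
\begin{equation}\label{S2}
S_i=z+\mathcal X\big((1+\psi)^i-1\big).
\end{equation}
We shall use the exponential formula
$\sum_\nu X_\nu/z_\nu=\exp\sum_sX_s/s$.

\begin{lem}
We have $\sum_{k\ge0}y^kH_k=\exp\mathcal X\big(-\log(1-y\psi)\big)$.
\end{lem}

\begin{proof}
Consider a single row of $s$ cells, a filling $w$, and a set $K$ of $k\ge1$ cells
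containing all descents. Choose a cell of $K$. Read the row cyclically, starting
just after this cell, and cut after each cell of $K$. We obtain a sequence of $k$
nonempty weakly increasing words of total length $s$. One of their $s$ entries is
distinguished, namely the one coming from the first cell of the row. This
construction is reversible, hence for $|\beta|=s$,
\begin{equation}\label{row}
k\pbi{(s)}{\beta}_{k,0}=s\,[u^\beta x^s]\,\psi^k.
\end{equation}
The pairs $(w,K)$ on one row thus have the generating function
$G_s=-s\,[x^s]\log(1-y\psi)$. Different rows are filled independently, so
\[
\sum_ky^kH_k=\sum_\nu\frac{X_\nu}{z_\nu}\prod_cG_{\nu_c}
=\exp\sum_{s\ge1}\frac{G_sX_s}{s}.\qedhere
\]
\end{proof}

Lassalle's integers $\binom{s}{p}_k$ are equal to
$\frac sk[u_1^{s-p}u_2^px^s]\psi^k$ (\cite{JLZ}, Th\'eor\`eme~1 with $m=2$). In
\cite{La3}, Section~2.2, $\pbi{\nu}{p}_k$ is defined as the sum of
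$\prod_c\binom{\nu_c}{p_c}_{k_c}$ over all decompositions $p=\sum p_c$,
$k=\sum k_c$ with $0\le p_c\le\nu_c$ and $k_c\ge1$. By \eqref{row}, this agrees
with our definition.

Let $M_{\nu\beta}=[u^\beta]h_\nu(U)$. This is the number of matrices of
nonnegative integers with row sums $\nu$ and column sums $\beta$. The case $m=1$ of
the next lemma is Lemme~2 of~\cite{LL}.

\begin{lem}
If $X_s=-p_s(A)$ for all $s\ge1$, then
\[
H_k=(-1)^k\sum_{l(\nu)=k}h_\nu(U)\,m_\nu(A),\qquad
P_{\beta k}(X)=(-1)^k\sum_{l(\nu)=k}M_{\nu\beta}\,m_\nu(A).
\]
\end{lem}

\begin{proof}
The series of Lemma~1 becomes $\prod_{a\in A}(1-y\psi(a))$. Take the coefficient
of $y^k$.
\end{proof}

Finally, let $\Theta$ be the derivation of the algebra of symmetric polynomials in
$U$ defined by $\Theta e_s=e_s$ for $1\le s\le m$. Thus
$\Theta e_\rho=l(\rho)e_\rho$. We extend it to series, treating all other
indeterminates as constants. Since $(1+\psi)^{-1}=\sum_{s\ge0}(-1)^se_sx^s$, we
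have $\Theta(1+\psi)^{-1}=(1+\psi)^{-1}-1$, that is
\begin{equation}\label{theta}
\Theta\psi=\psi+\psi^2.
\end{equation}

\section{Marked permutations}

\subsection{Extraction of coefficients}

A \emph{marked permutation} is a permutation of $\{1,\ldots,n\}$ together with a
set $R$ of $r$ marked elements which meets every cycle. There are
$\frac{n!}{z_\mu}\pbi{\mu}{r}$ of them with cycle type $\mu$. For any sequence $S$,
the quantity $n!\,P_{nr}(S)$ is therefore the total weight of the marked
permutations, a cycle of length $i$ having weight $S_i$.

Suppose that $S_i=s_i+\sum_{c=1}^l\xi_cs_{ic}$. Then
$n!\,[\xi_1\cdots\xi_l]P_{nr}(S)$ is a sum over marked permutations in which $l$
distinct cycles have been assigned to the indices $1,\ldots,l$. The remaining
cycles will be called \emph{free}. A cycle of length $i$ has weight $s_{ic}$ if it
is assigned to $c$, and weight $s_i$ if it is free. The same holds for $L_{nr}$
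with the sign $(-1)^{r-l-f}$, where $f$ is the number of free cycles.

This also gives the coefficients of the monomials $X_\nu$. Indeed let $l(\nu)=l$
and make the substitution
\begin{equation}\label{xi}
X_s=s\sum_{c\,:\,\nu_c=s}\xi_c .
\end{equation}
Then $[\xi_1\cdots\xi_l]X_\kappa$ is $z_\nu$ if $\kappa=\nu$, and $0$ otherwise.
So extracting $\xi_1\cdots\xi_l$ after \eqref{xi} amounts to applying
$z_\nu[X_\nu]$.

\subsection{Arrangements}

Let $J$ be a set of $j$ elements, divided into nonempty totally ordered \emph{rows}
$C_1,\ldots,C_l$. A \emph{list} is a possibly empty sequence of distinct elements.
An \emph{arrangement} consists of a set $R$ of $r$ marked elements of
$\{1,\ldots,n\}$, and of a distribution of $\{1,\ldots,n\}$ into lists $W_a$
$(a\in J)$ and a set of free cycles, such that
\begin{itemize}
\item[--] each free cycle contains a marked element;
\item[--] in each row there is some $a$ such that $W_a$ contains a marked element.
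\end{itemize}

Concatenate the lists of each row, in order, and close the result into a cycle.
This identifies an arrangement with a marked permutation having $l$ assigned
cycles, together with a \emph{splitting} of each of them. A splitting of the cycle
assigned to $c$ is the choice of a first element, and of a factorization of the
resulting word into lists $W_a$, $a\in C_c$.

\subsection{Skeletons}

The \emph{head} of $a\in J$ is the longest run of unmarked elements at the
beginning of $W_a$. The \emph{tail} of a marked element is the longest run of
unmarked elements following it in its list or free cycle. Each unmarked element
belongs to exactly one head or tail. Erasing the unmarked elements leaves lists and
cycles on $R$, which form the \emph{skeleton}.

An arrangement is thus equivalent to three data: the set $R$; a skeleton on $R$
with a nonempty list in each row; and an arbitrary distribution of the $n-r$
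unmarked elements into $r+j$ lists, indexed by $R\cup J$. The device of erasing and
reinserting the unmarked elements is also used in \cite{JLZ}, Section~3.

\section{Proof of Theorem 1}

We order $A$ totally, and take $C_1,\ldots,C_l$ as rows.

\subsection{Left-hand side}

We apply Section~4.1 with $s_i=p_i(A)$ and $s_{ic}=i\,h_i(C_c)$. The first weight
enumerates the ways to colour a free cycle of length $i$ by a letter $a\in A$,
with weight $a^i$. The second enumerates the splittings of a cycle of length $i$,
with weight $\prod_{a\in C_c}a^{|W_a|}$.

Hence $n!$ times the left-hand side is the signed weight of all arrangements whose
free cycles are coloured by letters of $A$. Give the colour $a$ to the elements of
$W_a$ and to those of the free cycles coloured $a$. The weight is then the product
of the colours of $1,\ldots,n$, and the sign is $(-1)^{r-l-f}$.

Let $R_a$ be the set of marked elements of colour $a$. We encode the part of the
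skeleton of colour $a$ by a permutation $\pi_a$. If $a\notin J$, it is the
permutation of $R_a$ formed by the free cycles. If $a\in J$, it is the permutation
of $R_a\cup\{a\}$ formed by the free cycles and by the cycle
$(a\ i_1\ \cdots\ i_s)$, where $i_1,\ldots,i_s$ are the marked elements of $W_a$
in their order.

We now fix the sets $R_a$, the heads and the tails. These data determine the
weight. The permutations $\pi_a$ are arbitrary, subject only to the condition
\begin{equation}\label{cond}
\text{every row contains a letter $a$ with $\pi_a(a)\ne a$.}
\end{equation}
Together they act on $r+j$ points and have $f+j$ cycles. So the sign is
\[
(-1)^l\prod_{a\in A}\operatorname{sgn}\pi_a .
\]

\subsection{The involution}

Suppose first that some $R_a$ has at least two elements. Take the least such $a$,
and the two least elements $i,i'$ of $R_a$. Replace $\pi_a$ by
$\pi_a\circ(i\ i')$. If $a\in J$, the value $\pi_a(a)$ does not change. Thus
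\eqref{cond} is preserved, and we have a sign-reversing involution without fixed
points.

Suppose now that every $R_a$ has at most one element. Then
$T=\{a:R_a\ne\emptyset\}$ has $r$ elements. For $a\in T\cap J$ the permutation
$\pi_a$ is the identity or a transposition, and every other $\pi_a$ is the
identity. The family $(\pi_a)$ is therefore described by the set
$K\subset T\cap J$ of letters for which $\pi_a$ is a transposition. The sign is
$(-1)^{l+|K|}$. Condition \eqref{cond} says that $K$ meets every row. In
particular $T$ meets every row.

Let $a_c$ be the least letter of $T\cap C_c$. If $K\cap C_c\ne\{a_c\}$ for some
$c$, take the least such $c$. Remove $a_c$ from $K$ if it is there, and add it
otherwise. The set $K\cap C_c$ contains a letter other than $a_c$, and this letter
is not affected. Hence \eqref{cond} still holds, and the new set $K$ selects the
same index $c$. We again have a sign-reversing involution. The only set left fixed
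is $K=\{a_1,\ldots,a_l\}$, and its sign is $+1$.

\subsection{Right-hand side}

A fixed point is specified by an $r$-element set $T$ meeting every row, a marked
element of colour $a$ for each $a\in T$, and the tails and heads. Join each marked
element to its tail. For a given $T$, we get a distribution of $\{1,\ldots,n\}$
into $r$ nonempty lists indexed by $T$, and $j$ further lists indexed by $J$.

Concatenate these $r+j$ lists in a fixed order, and record their lengths. This is a
bijection onto the pairs made of a linear ordering of $\{1,\ldots,n\}$ and a
sequence of $r$ positive and $j$ nonnegative integers with sum $n$. The total weight
for this $T$ is
\[
n!\,\Big(\prod_{a\in T}a\Big)\,h_{n-r}(T+J),
\]
which proves Theorem~1.\qed

\subsection{The identity of Lascoux and Lassalle}

Let $\nu$ be a partition of $j$. Take for $J$ the diagram of $\nu$, with its rows,
and for $A$ a set of $z\ge j$ letters containing $J$. Set all letters equal to $1$.
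Then $p_i(A)=z$ and
\[
i\,h_i(C_c)=i\binom{i+\nu_c-1}{i}=\nu_c\,\frac{(i)_{\nu_c}}{\nu_c!}.
\]
By \eqref{xi}, the left-hand side of Theorem~1 becomes $z_\nu$ times the
coefficient of $u^jX_\nu$ in the left-hand side of \eqref{LL}. Sorting the sets $T$
by $k=|T\cap J|$, we see that the right-hand side becomes
\[
\binom{n+j-1}{n-r}\sum_{k=0}^r\binom{z-j}{r-k}\pbi{\nu}{k}.
\]
Both expressions are polynomials in $z$, so \eqref{LL} follows.

\section{Proof of Theorems 2 and 3}

\subsection{The sum without signs}

Fix a partition $\nu$ of $j$, and let $J$ be its diagram. We compute
$n!\,z_\nu[X_\nu]P_{nr}(S)$ by Section~4.1. By \eqref{S2} and \eqref{xi}, a free
cycle has weight $z$, and a cycle of length $i$ assigned to a row of length $s$ has
weight $s\,[x^s](1+\psi)^i$.

The latter weight enumerates the ways to insert, after each element of the cycle, a
possibly empty weakly increasing word on $\{1,\ldots,m\}$, with $s$ entries in all,
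and to distinguish one of these entries. An entry $b$ has weight $u_b$. Read the
resulting circular sequence from the distinguished entry. It takes the form
\[
w_1\,W_1\,w_2\,W_2\cdots w_s\,W_s,
\]
where $(w_1,\ldots,w_s)$ is a filling of the row and $(W_1,\ldots,W_s)$ is a
splitting of the cycle. A filling and a splitting arise in this way if and only if
$W_a$ is nonempty for every descent $a$, and they then arise exactly once.

Thus $n!\,z_\nu[u^\beta X_\nu]P_{nr}(S)$ is the sum of $z^f$ over the pairs made of
a filling $w$ of $\nu$ of content $\beta$, and an arrangement in which $W_a$ is
nonempty for every descent $a$ of $w$.

Fix $w$, and the set $K$ of cells $a$ such that $W_a$ contains a marked element.
This set meets every row. Let $k=|K|\le r$, and let $d$ be the number of descents
outside $K$. We count the three data of Section~4.3.

There are $\binom nr$ choices for $R$.

The skeleton consists of $k$ nonempty lists, indexed by $K$, and of free cycles.
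Choose the first element of each list. Then insert the other $r-k$ elements of $R$
in increasing order, each either as a new cycle or just after an element already
placed. This classical construction produces each skeleton once, so the total
weight of the skeletons is
\[
\frac{r!}{(r-k)!}\,(z+k)(z+k+1)\cdots(z+r-1)=r!\binom{z+r-1}{r-k}.
\]

Finally the $n-r$ unmarked elements are distributed into $r+j$ lists, and the heads
of the $d$ descents outside $K$ must be nonempty. This requires $d\le n-r$, and can
then be done in $(n-r)!\binom{n+j-d-1}{n-r-d}$ ways.

The product of these three factors is
$n!\binom{z+r-1}{r-k}\binom{n+j-d-1}{n-r-d}$. Summing over $(w,K)$ gives
Theorem~2.\qed

\subsection{The signed sum}

Put
\[
g(x)=1-\frac1{1+\psi(x)}=\sum_{s=1}^m(-1)^{s-1}e_s(U)\,x^s,\qquad
Y_k=\mathcal X(g^k).
\]
Then $Y_k$ is homogeneous of degree $k$ as a polynomial in $e_1,\ldots,e_m$. Hence
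$P_{jk}(Y)$ is homogeneous of degree $j$ in the same sense, and the sums below
converge as formal series in $U$. By \eqref{S2},
\[
S_i=z+\mathcal X\big((1-g)^{-i}-1\big)=z+\sum_{k\ge1}\frac{(i)_k}{k!}\,Y_k .
\]
So \eqref{LL} gives
\[
L_{nr}(S)=\sum_{j\ge0}\binom{n+j-1}{n-r}\sum_{k=0}^r\binom{z-j}{r-k}P_{jk}(Y).
\]
On the other hand $\sum_k\pbi{\nu}{k}y^k=\prod_c((1+y)^{\nu_c}-1)$, whence
\[
\sum_{j,k}y^kP_{jk}(Y)=\exp\sum_{s\ge1}\frac{(1+y)^s-1}{s}\,Y_s
=\exp\mathcal X\Big(\log\frac{1-g}{1-(1+y)g}\Big).
\]
As $g/(1-g)=\psi$, this is the series of Lemma~1. Therefore
$\sum_jP_{jk}(Y)=H_k$, and by homogeneity
$P_{jk}(Y)=\sum_{l(\rho)=j}e_\rho Q_{\rho k}$. This proves \eqref{main}. We may
write it as
\begin{equation}\label{op}
L_{nr}(S)=\sum_{k=0}^rf_k(\Theta)H_k,\qquad
f_k(\theta)=\binom{n+\theta-1}{n-r}\binom{z-\theta}{r-k}.
\end{equation}

For $m=2$, the part of $H_k$ of degree $j$ in $U$ is
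$\sum_{q\le j/2}m_{(j-q,q)}(U)P_{jqk}(X)$. Waring's formula for
$u_1^{j-2q}+u_2^{j-2q}$ gives
\[
m_{(j-q,q)}(U)=\sum_{q\le s\le j/2}\omega_{sq}\,e_1^{j-2s}e_2^s,
\]
and this also holds when $j=2q$. The product $e_1^{j-2s}e_2^s$ is an eigenvector of
$\Theta$ with eigenvalue $j-s$. Its coefficient of $u_1^{j-p}u_2^p$ is
$\binom{j-2s}{p-s}$ for $s\le p$, and $0$ for $s>p$. Hence
\begin{equation}\label{Gamma}
[u_1^{j-p}u_2^p]\,f_k(\Theta)\,m_{(j-q,q)}(U)=\Gamma_{pqk}
\end{equation}
for $q\le p$, while the left-hand side vanishes for $q>p$. This proves
\eqref{two}.\qed

\section{Proof of Theorem 4}

By symmetry, and by setting variables equal to zero, we may reorder the entries of
$\beta$ and discard those which vanish. In this section we put $X_s=-p_s(A)$ with
$A$ infinite. The $X_s$ remain algebraically independent, and Lemma~2 applies.

\subsection{Preliminaries}

We order vectors componentwise. For $\gamma\ne0$, let $N_a(\gamma)$ be the number of
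vectors $0\le\delta\le\gamma$ with $|\delta|=a$.

\begin{lem}
If $0\ne\gamma\le\beta$, then
$N_2(\gamma)/N_1(\gamma)\le N_2(\beta)/N_1(\beta)$. If $\beta$ does not satisfy
\textup{(ii)}, then $|\beta|\ge4$ and $N_2(\beta)>N_1(\beta)$.
\end{lem}

\begin{proof}
If a vector has $v$ nonzero entries, of which $v'$ are at least $2$, then $N_1=v$
and $N_2=\binom v2+v'$. So
\[
\frac{N_2}{N_1}=\frac{v-1}2+\frac{v'}v .
\]
Raising a nonzero entry does not decrease this ratio. Raising an entry from $0$ to
$1$ changes it by $\frac12-\frac{v'}{v(v+1)}\ge\frac12-\frac1{v+1}\ge0$. This
proves the first assertion.

The ratio is at most $1$ exactly when $v=1$, or $v=2$ and $v'\le1$, or $v=3$ and
$v'=0$. These are the three cases of (ii), and they include all vectors of weight
at most $3$.
\end{proof}

For a series $G(x,y)$ whose coefficients are polynomials in $U$, we set
\[
\Delta(G)=N_2(\beta)\,[u^\beta xy^{j-1}]G-N_1(\beta)\,[u^\beta x^2y^{j-2}]G .
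\]

\begin{lem}
Suppose that $\beta$ does not satisfy \textup{(ii)}. For any nonconstant polynomial
$F$ with nonnegative coefficients, we have
$\Delta\big(F(\Theta)(\psi(x)\psi(y))\big)>0$.
\end{lem}

\begin{proof}
For $k\ge2$ let $B_k=\sum_{i=1}^{k-1}\psi(x)^i\psi(y)^{k-i}$. By \eqref{theta},
\[
\Theta B_k=kB_k+(k-1)B_{k+1}.
\]
Thus $F(\Theta)B_2$ is a nonnegative combination of the $B_k$, in which $B_3$ has a
positive coefficient. It is enough to show that $\Delta(B_k)\ge0$ for all $k$, and
that $\Delta(B_3)>0$.

For $a=1,2$, the coefficient of $u^\beta x^ay^{j-a}$ in $B_k$ counts the sequences
$(\gamma^1,\ldots,\gamma^k)$ of nonzero vectors with sum $\beta$ such that some
initial segment has total weight $a$. We group these sequences according to
$\gamma=\gamma^1+\gamma^2$ and $\gamma^3,\ldots,\gamma^k$.

If $|\gamma|\ge3$, the condition is $|\gamma^1|=a$, and it is met by $N_a(\gamma)$
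sequences of the group. The contribution of the group to $\Delta(B_k)$ is
\[
N_2(\beta)N_1(\gamma)-N_1(\beta)N_2(\gamma)\ge0 .
\]
If $|\gamma|=2$, the group has $N_1(\gamma)$ sequences, and each is counted both for
$a=1$ and for $a=2$. The contribution is
\[
\big(N_2(\beta)-N_1(\beta)\big)N_1(\gamma)>0 .
\]
Both inequalities come from Lemma~3. For $k=3$ there is a group with $|\gamma|=2$,
because $j\ge4$.
\end{proof}

\subsection{The conditions are sufficient}

By Lemma~2 we have $H_0=1$ and $H_1=\sum_sh_s(U)X_s$, so $P_{\beta1}=X_j$. The
terms $k\le1$ of \eqref{op} therefore contribute a multiple of $P_{\beta1}$ to the
coefficient of $u^\beta$. This settles the case $r=1$. If $n=r=2$, then $f_2=1$ and
the remaining term contributes $P_{\beta2}$.

For $\beta=(j)$ we use \eqref{LL}. For $\beta=(j-1,1)$ we have
$M_{\nu\beta}=l(\nu)$, while $M_{\nu,(j)}=1$. So $P_{j1k}=kP_{j0k}$ by Lemma~2.
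Since $P_{j00}=0$, formula \eqref{two} with $p=1$ gives the result.

For $\beta=(1,1,1)$, the polynomials $P_{\beta1},P_{\beta2},P_{\beta3}$ are nonzero
multiples of $m_{(3)}(A)$, $m_{(2,1)}(A)$, $m_{(1,1,1)}(A)$. They span all
polynomials of weight $3$ in $X$.

\subsection{The conditions are necessary}

Assume that (i) fails, so that $r\ge2$ and $n\ge3$. Expand $f_2(\theta)$ in powers
of $z$. The linear span over $\mathbf Q$ of its coefficients contains a nonconstant
polynomial $F(\theta)$ with nonnegative coefficients. Indeed, if $n>r$, the
coefficient of $z^{r-2}$ is a positive multiple of $(\theta+r)_{n-r}$. If
$n=r\ge3$, the coefficients of $z^{r-2}$ and $z^{r-3}$ have degrees $0$ and $1$,
and we take $F(\theta)=\theta$.

Assume that (ii) also fails, and that
$[u^\beta]L_{nr}(S)=\sum_kc_kP_{\beta k}(X)$ with $c_k\in\mathbf Q(z)$. Compare the
coefficients of $m_{(j-a,a)}(A)$ for $a=1,2$. By Lemma~2 and \eqref{op}, only $k=2$
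contributes on either side. As $M_{(j-a,a),\beta}=N_a(\beta)$, we obtain
\[
[u^\beta x^ay^{j-a}]\,f_2(\Theta)\big(\psi(x)\psi(y)\big)=c_2\,N_a(\beta),
\qquad a=1,2 .
\]
Hence $\Delta\big(f_2(\Theta)(\psi(x)\psi(y))\big)=0$ identically in $z$. By
linearity the same is true with $F$ in place of $f_2$. This contradicts Lemma~4.

\subsection{Two variables}

Let $m=2$. For $1\le a\le j/2$ and $0\le q\le j/2$, the coefficient of
$m_{(j-a,a)}(A)$ in $P_{jqk}$ is $\min(a,q)+1$ if $k=2$, and $0$ otherwise. A linear
relation $\sum_{q,k}c_{qk}P_{jqk}=0$ thus implies
\[
\sum_qc_{q2}\big(\min(a,q)+1\big)=0\qquad(1\le a\le j/2).
\]
Subtracting consecutive equations gives $\sum_{q\ge a}c_{q2}=0$ for
$2\le a\le j/2$. So $c_{q2}=0$ for all $q\ge2$. It follows that, for $2\le q\le p$,
the coefficient of $P_{jq2}$ in any expression of $[u_1^{j-p}u_2^p]L_{nr}(S)$ is
$\Gamma_{pq2}$. It remains to check that $\Gamma_{pq2}\ne0$.

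The derivation $(u_1-u_2)^{-1}(u_1^2\partial_{u_1}-u_2^2\partial_{u_2})$ fixes
$e_1$ and $e_2$, so it is $\Theta$. Applying it, we find
\[
\Theta\,m_{(j-q,q)}=(j-q)\,m_{(j-q,q)}+(j-2q)\sum_{q<q'\le j/2}m_{(j-q',q')} .
\]
The matrix of $\Theta$ in this basis is triangular, and all its entries of index
$(p,q)$ with $p\ge q$ are positive. The same is true for $F(\Theta)$, with $F$ as in
Section~7.3. If $\Gamma_{pq2}$ were zero, \eqref{Gamma} would force the $(p,q)$
entry of $F(\Theta)$ to vanish. This completes the proof of Theorem~4.\qed

\section{Application}

Three further questions of \cite{La3} can now be answered.

The first (\cite{La3}, end of Section~3) is to extend Corollaire~5 of \cite{JZ} to
the numbers $\pbi{\nu}{p}_k$. Take $m=2$ and $n=r$, change $(z,X)$ into $(-z,-X)$
in Theorem~2, and compare the coefficient of $X_\nu$ with that in \eqref{two}. For
$|\nu|=j$ and $p\le j/2$ we get
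\[
\sum_{k=0}^r(-1)^{k-l(\nu)}\binom{z-k}{r-k}\pbi{\nu}{p}_k
=\sum_{k=0}^r\sum_{q=0}^p\Gamma_{pqk}\pbi{\nu}{q}_k .
\]
The identity of Jouhet and Zeng is the case $p=0$.

The second (\cite{La3}, Problem~1) is to expand $P_{jpk}(-X)$ in monomial symmetric
functions when $X_s=p_s(A)$. By Lemma~2,
\[
P_{jpk}(-X)=(-1)^k\sum_{|\nu|=j,\ l(\nu)=k}\chi^p_\nu\,m_\nu(A),\qquad
\chi^p_\nu=[t^p]\prod_{i\ge1}\Big(\frac{1-t^{i+1}}{1-t}\Big)^{m_i(\nu)} .
\]
Thus $\chi_\nu^p$ is a polynomial in the multiplicities of $\nu$, as Lassalle
expected. For $p\le3$ it is the one he had found experimentally.

The third concerns Jack polynomials. Let $\alpha>0$, and let $A_\lambda$ be the
multiset of the numbers $b-1-(a-1)/\alpha$, where $(a,b)$ runs over the cells of a
partition $\lambda$. Specialize $z=|\lambda|$ and $X_s=p_s(A_\lambda)$. By
\eqref{S2}, the $S_i$ become the power sums of the quantities $1+\psi(c)$,
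$c\in A_\lambda$. So $L_{rr}(S)$ becomes their $r$-th elementary symmetric function,
and Theorem~3 yields
\begin{equation}\label{prod}
\prod_{c\in A_\lambda}\Big(1+\frac{\tau}{\prod_b(1-u_bc)}\Big)
=\sum_{r\ge0}\tau^r\sum_\rho e_\rho(U)\sum_{k=0}^r
\binom{|\lambda|-l(\rho)}{r-k}Q_{\rho k}(X).
\end{equation}
For $m=1$ this is Th\'eor\`eme~4 of \cite{LL}.

Write the Pieri formula for Jack polynomials as
$e_1J_\lambda=\sum_ic_i(\lambda)J_{\lambda^{(i)}}$, where $\lambda^{(i)}$ has one
more cell in row $i$. Consider the moments
\[
s_N(\lambda)=\sum_i\Big(\lambda_i-\frac{i-1}\alpha\Big)^Nc_i(\lambda).
\]
Lassalle expands them in the power sums of $A_\lambda$ (\cite{La3}, Theorem~8.1),
and in the remark which follows he asks for their expansion in monomial symmetric
functions.

\begin{theo}
For any partition $\lambda$ and any $N\ge0$ we have
\begin{multline*}
s_N(\lambda)=\sum_\nu m_\nu(A_\lambda)\sum_{r\ge l(\nu)}\frac1{\alpha^r}
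\binom{|\lambda|-l(\nu)}{r-l(\nu)}\\
\times\sum_{p=0}^{|\nu|}\chi_\nu^p
\sum_{\substack{a,b\ge0\\ a+b=N-2r-|\nu|}}
\frac{(r+|\nu|-p)_a}{a!}\,\frac{(r+p)_b}{b!}\Big(-\frac1\alpha\Big)^b .
\end{multline*}
\end{theo}

\begin{proof}
The proof of Theorem~8.1 in \cite{La3} establishes the generating function
\[
\sum_{N\ge0}s_N(\lambda)\,t^N=\prod_{c\in A_\lambda}
\frac{(1-tc)\,(1-t(c+1-1/\alpha))}{(1-t(c+1))\,(1-t(c-1/\alpha))} .
\]
In each factor the numerator exceeds the denominator by $t^2/\alpha$. So this is the
left-hand side of \eqref{prod} with $m=2$, $u_1=t/(1-t)$, $u_2=t/(1+t/\alpha)$ and
$\tau=u_1u_2/\alpha$. It equals
\[
\prod_{c\in A_\lambda}\big(1+\tau+\tau\psi(c)\big)
=\sum_\nu\tau^{l(\nu)}(1+\tau)^{|\lambda|-l(\nu)}\,h_\nu(u_1,u_2)\,m_\nu(A_\lambda).
\]
We have $h_\nu(u_1,u_2)=\sum_p\chi^p_\nu u_1^{|\nu|-p}u_2^p$. Expand in powers of
$\tau$, and take the coefficient of $t^N$ in $u_1^{r+|\nu|-p}u_2^{r+p}$ by the
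binomial formula.
\end{proof}

For instance $s_2(\lambda)=|\lambda|/\alpha$ and
$s_3(\lambda)=2m_{(1)}(A_\lambda)/\alpha+|\lambda|(\alpha-1)/\alpha^2$, in
agreement with \cite{La3}, Section~8.

\end{document}
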